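\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\BL}{\mathrm{BL}}
\DeclareMathOperator{\Av}{Av}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

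\begin{document}
\title[An entropy proof of decoupling for moment manifolds]{An entropy proof of decoupling for\\ Arkhipov--Chubarikov--Karatsuba systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $\ell^pL^p$ decoupling theorem of Guo and Zorin-Kranich for moment manifolds, in all dimensions and degrees and for all $2\le p<\infty$.

We remove the lower-dimensional part of the function at every scale and then estimate the entropy of a random chain of wave packets.
The argument uses neither decoupling inequalities of lower degree nor the Kakeya--Brascamp--Lieb theorem.
\end{abstract}
\maketitle

\section{Introduction}
Bourgain, Demeter, and Guth \cite{BDG16} deduced the main conjecture in Vinogradov's mean value theorem from a decoupling inequality for the moment curve.
Guo and Zhang \cite{GZ19} extended their method to Parsell--Vinogradov systems, and Guo and Zorin-Kranich \cite{GZK20} to a class that also contains the systems of Arkhipov, Chubarikov, and Karatsuba \cite{ACK04}.
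For the moment curve there is now a short bilinear proof \cite{GLYZ21}, modelled on Wooley's efficient congruencing \cite{Woo19}.
In higher dimensions we know of no proof of the general theorem other than the original one.
This article gives a simpler proof.

Section~\ref{sec:reduction} reduces the theorem to an estimate for families of functions that are broad at every scale.
That estimate is proved in Section~\ref{sec:entropy}, which contains no Fourier analysis; its main step is Proposition~\ref{prop:degree}.
The transversality statement used in both sections is proved in Section~\ref{sec:transverse}.
Apart from textbook material, we quote only two results, both on the linear Brascamp--Lieb inequality.
They are stated in Theorem~\ref{thm:BL}.

\subsection{Notation and statement of the main result}
Let $\N=\{0,1,\dotsc\}$.
For $\bk=(k_1,\dotsc,k_d)\in\N_{>0}^d$ and $k\ge1$ put
\[
\cD=\cD(\bk,\le k):=\{\ba\in\N^d : a_i\le k_i\text{ for all }i,\ 1\le|\ba|\le k\},
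\qquad
\cK(\cD):=\sum_{\ba\in\cD}|\ba|,
\]
where $|\ba|=a_1+\dotsb+a_d$.
The moment manifold is parametrized by $\Phi(t)=(t^\ba)_{\ba\in\cD}$, $t\in[0,1]^d$.
We identify a point $x\in\R^\cD$ with the polynomial $x(t)=x\cdot\Phi(t)$.
In particular, $\R^d\subseteq\R^\cD$ is the space of linear polynomials.
For real vectors, $|x|$ is the maximum norm and $\lfloor x\rfloor$ is taken coordinatewise.

Let $\cP(\delta)$ be the partition of $[0,1]^d$ into the smallest dyadic cubes of side at least $\delta$.
To a dyadic cube $Q=c_Q+[0,\sigma]^d$ we attach a linear map of $\R^\cD$ and a parallelepiped:
\[
(A_Qx)(t):=x(c_Q+\sigma t)-x(c_Q),
\qquad
\cU(Q):=\Phi(c_Q)+A_Q^*[-2,2]^\cD.
\]
The \emph{spectrum} of a function is the support of its Fourier transform.

\begin{theorem}[{\cite[Theorem 1.1]{GZK20}}]\label{thm:main}
Let $d,k\ge1$, $1\le k_1\le\dotsb\le k_d$, $2\le p<\infty$, and
\[
\tilde\gamma:=\max\Bigl(\frac d2,\ \max_{(d+1)/2\le j\le d}\Bigl(j+\frac{d-j}p-\frac{\cK(\cD((k_1,\dotsc,k_j),\le k))}p\Bigr)\Bigr).
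\]
If $\epsilon>0$, $0<\delta<1$, and each $f_\theta\in L^p(\R^\cD)$ has spectrum in $\cU(\theta)$, then
\[
\Bigl\|\sum_{\theta\in\cP(\delta)}f_\theta\Bigr\|_p
\lesssim_\epsilon\delta^{-\tilde\gamma-\epsilon}
\Bigl(\frac1{|\cP(\delta)|}\sum_{\theta\in\cP(\delta)}\|f_\theta\|_p^p\Bigr)^{1/p}.
\]
\end{theorem}

For even $p$, this counts the solutions of the associated multidimensional Vinogradov system, and the count matches the lower bound of \cite{PPW13} up to the loss of $\epsilon$; see \cite[Section 1.2]{GZK20}.

Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $\bk,k,p$ and on any subscripts.
We abbreviate
\[
\cD_l:=\{\ba\in\cD:|\ba|\le l\},\quad n_l:=|\cD_l|,\quad \cK_l:=\cK(\cD_l),\quad n:=n_k,\quad\cK:=\cK_k.
\]
Thus $n_0=0$ and $n_1=\cK_1=d$.

\subsection{Relation to previous works}
The proof in \cite{GZK20} applies the Bourgain--Guth argument \cite{BG11} to pass to a multilinear inequality.
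It then iterates ball inflation, lower degree decoupling, and H\"older's inequality at many Lebesgue exponents, and closes the iteration with a Perron--Frobenius eigenvector.
The present proof differs in three respects.

First, we apply the Bourgain--Guth argument at every scale, from fine to coarse.
Lower-dimensional terms therefore occur only in the top degree.
In \cite{GZK20} they also enter through the lower degree inequalities, and \cite[Section 5]{GZK20} is needed to compare the resulting exponents.
Here $\tilde\gamma$ appears directly.
Pruning from fine to coarse scales is borrowed from \cite{GMW20}, and our broad majorant is a relative of the broad norms of \cite{Gut18}.

Second, Shannon entropy replaces the multilinear norms.
Only the exponents $2$ and $p$ occur, and the iteration becomes two telescoping sums.
The two inequalities that we sum, \eqref{eq:inflation} and \eqref{eq:lower}, are entropy counterparts of ball inflation and lower degree decoupling in \cite{BDG16}, and the choice of scales in them comes from that paper.
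We prove \eqref{eq:inflation} one scale at a time, as in Guth's proof of multilinear Kakeya \cite{Gut15} (see also \cite{BBFL18}), using the entropy form of the Brascamp--Lieb inequality \cite{CC09}.
Averaging entropy over scales is standard in fractal geometry \cite{HS12}.
Our logarithmic average does the work of the lower limit that \cite{GZK20} credits to Tao.
A different entropy, that of the sizes of the $f_\theta$, appears in the recent $L^4$ estimates for the paraboloid \cite{LX26,OR26}.

Third, we obtain transversality from symmetry.
As in the Harder--Narasimhan filtration \cite{HN75}, the worst subspace is unique, so it must be spanned by monomials.
This replaces the Schwartz--Zippel lemma and the analysis of equality cases in \cite[Section 4]{GZK20}.
For another use of submodularity to get transversality of generic translates, see \cite{Lin25}.
We also bound the Brascamp--Lieb constant by the reciprocal of a polynomial.
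More precise results of this kind are in \cite{Gre20,CD26}.

\section{Reduction to broad families}\label{sec:reduction}

\subsection{Affine scaling}
For dyadic $\delta$, let $D(\delta)$ be the least constant such that
\[
\Bigl\|\sum_{\theta\in\cP(\delta)}f_\theta\Bigr\|_p^p\le D(\delta)\sum_{\theta\in\cP(\delta)}\|f_\theta\|_p^p
\]
whenever each $f_\theta$ has spectrum in $\cU(\theta)$.
Clearly $1\le D(\delta)\le\delta^{-d(p-1)}$.

Let $Q$ have side $\sigma$.
Since $A_{c_Q+\sigma Q'}=A_{Q'}A_Q$, the map $\xi\mapsto\Phi(c_Q)+A_Q^*\xi$ sends $\cU(Q')$ to $\cU(c_Q+\sigma Q')$.
The substitution $f(x)=e^{2\pi ix(c_Q)}\tilde f(A_Qx)$ thus rescales $Q$ to the unit cube.
The polynomial $A_Qt^\ba$ has nonnegative coefficients, and their sum is $(c_Q+(\sigma,\dotsc,\sigma))^\ba-c_Q^\ba\le\min(1,k\sigma)$.
Hence
\begin{equation}\label{eq:nested}
\cU(Q)\subseteq\min(2,1+k\sigma)\,[-1,1]^\cD.
\end{equation}
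We also have $\|A_Q\|\lesssim\sigma$ and $\|A_Q^{-1}\|\lesssim\sigma^{-k}$.

By \eqref{eq:nested} and rescaling, $Q'\subseteq Q$ implies $\cU(Q')\subseteq\cU(Q)$.
Therefore $D(\delta\delta')\le D(\delta)D(\delta')$, and Fekete's lemma gives a number $\eta=\eta(\cD)\ge0$ with
\[
D(\delta)=\delta^{-\eta+o(1)}\qquad(\delta\to0).
\]
The set $\cD^{(i)}:=\{\ba\in\cD:a_i=0\}$ is a set of the same type in dimension $d-1$.
Put
\[
\eta':=\max_{1\le i\le d}\eta(\cD^{(i)}),
\qquad
\Gamma:=\max\bigl(d(p/2-1),\ d(p-1)-\cK\bigr),
\]
with $\eta':=0$ if $d=1$.

\begin{proposition}\label{prop:step}
We have $\eta\le\max(\eta',\Gamma)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:step}]
By induction on $d$, the exponent $\eta$ is at most the maximum of $d(p/2-1)$ and the numbers
\[
|I|(p-1)-\cK(\cD((k_i)_{i\in I},\le k)),\qquad\emptyset\ne I\subseteq\{1,\dotsc,d\}.
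\]
Among sets with $j$ elements, $I=\{1,\dotsc,j\}$ gives the largest number.
If $j\le d/2$, this number is at most $j(p-2)\le d(p/2-1)$.
Thus $\eta\le p\tilde\gamma-d$, which is the theorem.
\end{proof}

\subsection{Transversality}
Put $M:=n^2+1$.
For $1\le l<m\le k$ and $t\in\R^d$, consider the jet map
\[
\pi_t:\R^{\cD_m}\to\R^{\cD_l},\qquad\pi_tx:=\bigl(\partial^\ba x(t)/\ba!\bigr)_{\ba\in\cD_l}.
\]
It is surjective, because its restriction to $\R^{\cD_l}$ is unipotent.
For $\bt=(t_1,\dotsc,t_M)\in(\R^d)^M$, let $\BL_{l,m}(\bt)\in(0,\infty]$ be the least constant such that
\begin{equation}\label{eq:BL}
\int_{\R^{\cD_m}}\prod_{i=1}^Mf_i(\pi_{t_i}x)^\kappa\dif x\le\BL_{l,m}(\bt)\prod_{i=1}^M\Bigl(\int f_i\Bigr)^\kappa,
\qquad\kappa:=\frac{n_m}{n_lM},
\end{equation}
for all nonnegative integrable $f_i$.
The following result is proved in Section~\ref{sec:transverse}.

\begin{theorem}\label{thm:P}
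There is a nonzero real polynomial $P$ in $Md$ variables such that $\BL_{l,m}(\bt)\le1/|P(\bt)|$ for all $\bt\in[0,1]^{Md}$ and $1\le l<m\le k$.
\end{theorem}

Fix such a $P$, and let $R\ge2$ be a power of $2$.
A tuple $(\alpha_1,\dotsc,\alpha_M)\in\cP(1/R)^M$ is \emph{transverse} if
\[
|P|\ge R^{-C_0}\quad\text{on }\alpha_1\times\dotsb\times\alpha_M.
\]
The constant $C_0$ depends only on $P$ and is chosen in the next proof.
A \emph{transverse tuple in $Q$} is the image of a transverse tuple under the map $t\mapsto c_Q+\sigma t$ of $[0,1]^d$ onto $Q$.

\subsection{Dimensional reduction}
A family of cubes in $\cP(1/R)$ is a \emph{graph} if, for some $i$, their projections along the $i$-th coordinate axis are distinct.
The first assertion below plays the role of \cite[Lemma 5.4]{GZ19}.

\begin{lemma}\label{lem:narrow}
Suppose that $\cF\subseteq\cP(1/R)$ and that $\cF^M$ contains no transverse tuple.
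Then $\cF$ is a disjoint union of $O(\log R)$ graphs.
Consequently, if each $f_\alpha$ has spectrum in $\cU(\alpha)$, then
\begin{equation}\label{eq:narrow}
\Bigl\|\sum_{\alpha\in\cF}f_\alpha\Bigr\|_p^p\le R^{\eta'+o(1)}\sum_{\alpha\in\cF}\|f_\alpha\|_p^p
\end{equation}
as $R\to\infty$, uniformly in $\cF$ and the functions.
\end{lemma}

\begin{proof}
Represent a tuple of cubes by the lowest corner $c\in(R^{-1}\Z)^{Md}$ of their product.
Put $C:=3Md$.
Call $c$ \emph{singular} if, for some multiindex $\bb$ and some coordinate $\nu$,
\begin{equation}\label{eq:singular}
|\partial_\nu\partial^\bb P(c)|>(R/C)\,|\partial^\bb P(c)|.
\end{equation}
If $c$ is not singular, then $|\partial^\bb P(c)|\le(R/C)^{|\bb|}|P(c)|$ for every $\bb$.
Some $\partial^\bb P$ is a nonzero constant, so $|P(c)|\gtrsim R^{-\deg P}$.
Moreover, Taylor's formula gives $|P-P(c)|\le(e^{1/3}-1)|P(c)|\le|P(c)|/2$ on the product of the cubes.
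So the tuple is transverse if $C_0$ is large enough.

Every point of $\cF^M$ is therefore singular.
Fix $\bb$, $\nu$, and a line in direction $\nu$, and let $q$ be the restriction of $\partial^\bb P$ to this line.
If $q\equiv0$, then \eqref{eq:singular} holds nowhere on the line.
Otherwise $q'(s)/q(s)=\sum_w(s-w)^{-1}$, where $w$ runs over the complex roots, so \eqref{eq:singular} can hold only within $O(1/R)$ of a root.
Either way it holds at $O(1)$ grid points of the line.
Counting the axis-parallel lines that meet $\cF^M$, we get
\[
|\cF|^M\lesssim|\cF|^{M-1}\max_i|\mathrm{pr}_i\cF|,
\]
where $\mathrm{pr}_i$ is the projection along the $i$-th axis.
Thus $\cF$ contains a graph with $\gtrsim|\cF|$ elements.
Remove it and repeat; after $O(\log R)$ steps nothing is left.

Now consider a graph in direction $i$.
On each translate of $\R^{\cD^{(i)}}$, the function $f_\alpha$ has spectrum in the projection of $\cU(\alpha)$, which is the parallelepiped $\cU(\mathrm{pr}_i\alpha)$ for $\cD^{(i)}$.
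Apply decoupling for $\cD^{(i)}$ on each translate and integrate.
This gives \eqref{eq:narrow} for the graph (for $d=1$ a graph has at most one cube).
H\"older's inequality then gives \eqref{eq:narrow} for $\cF$.
\end{proof}

\subsection{Broad families}
Let $L>k$ be an integer, and put
\[
K:=R^L,\qquad\cP_j:=\cP(K^{-j})\quad(0\le j\le L),\qquad Q_0:=[0,1]^d.
\]
The \emph{children} of $Q\in\cP_j$ are the cubes of $\cP_{j+1}$ contained in $Q$.
Given functions $F_{Q'}\ge0$ indexed by the children of $Q$, define
\begin{equation}\label{eq:SB}
S_\alpha:=\sum_{Q'\subseteq\alpha}F_{Q'}^2,
\qquad
B_Q:=\max_{(\alpha_1,\dotsc,\alpha_M)}\ \min_{1\le i\le M}S_{\alpha_i}.
\end{equation}
The maximum is over the transverse tuples in $Q$, and is $0$ if there are none.

\begin{definition}
A family of continuous functions $F_Q:\R^\cD\to[0,\infty)$, $Q\in\cP_0\cup\dotsb\cup\cP_L$, is \emph{broad} if
\begin{align}
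F_Q(x)&\le R\,F_Q(x')&&\text{whenever }|A_Q(x-x')|\le1,\label{eq:B1}\\
K^{-d}\int_{[-K,K]^d}F_Q(x+A_Q^{-1}v)^2\dif v&\le R^{d+1}B_Q(x)&&\text{for all $x$ and all }Q\notin\cP_L.\label{eq:B2}
\end{align}
\end{definition}

The next theorem is proved in Section~\ref{sec:entropy}.

\begin{theorem}\label{thm:broad}
There is a function $\omega(L)=o(L)$, depending only on $\bk,k,p$, such that for all $R$ and $L$ every broad family satisfies
\[
\|F_{Q_0}\|_p^p\le K^{L\Gamma+\omega(L)}\sum_{\theta\in\cP_L}\|F_\theta\|_p^p.
\]
\end{theorem}

\subsection{Bourgain--Guth argument at every scale}
In this subsection $L$ is fixed, $R$ is large in terms of $L$, and $o(1)$ refers to $R\to\infty$.
Write $\langle y\rangle:=1+|y|$ and $E_j:=(L+1-j)(n+1)$.
If $Q\in\cP_j$ and $g_Q\in L^p$ has spectrum in $\cU(Q)$, define its \emph{envelope} $F_Q\ge0$ by
\[
F_Q(x)^2:=\int_{\R^\cD}|g_Q(x+A_Q^{-1}y)|^2\langle y\rangle^{-E_j}\dif y.
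\]
Then
\begin{equation}\label{eq:envelope}
|g_Q|\lesssim_LF_Q,\qquad\|F_Q\|_p\lesssim\|g_Q\|_p,\qquad F_Q(x)^2\le\langle A_Q(x-x')\rangle^{E_j}F_Q(x')^2.
\end{equation}
For the first bound, rescale, write $g_Q$ as its convolution with a fixed Schwartz function, and use Cauchy--Schwarz.
The second is Minkowski's inequality in $L^{p/2}$.
The third follows from $\langle y+y'\rangle\le\langle y\rangle\langle y'\rangle$.

\begin{lemma}\label{lem:prune}
Let $Q\in\cP_j$, $j<L$.
For each child $Q'$ of $Q$, let $g_{Q'}\in L^p$ have spectrum in $\cU(Q')$.
Then $\sum_{Q'}g_{Q'}=g_Q+e_Q$, where $g_Q$ and $e_Q$ have spectrum in $\cU(Q)$, the envelopes of $g_Q$ and the $g_{Q'}$ satisfy \eqref{eq:B2}, and
\begin{equation}\label{eq:error}
\|e_Q\|_p^p\le R^{\eta'-\eta}K^{\eta+o(1)}\sum_{Q'}\|g_{Q'}\|_p^p.
\end{equation}
\end{lemma}

\begin{proof}
Rescale $Q$ to the unit cube, keeping the exponents $E_j$ and $E:=E_{j+1}$.
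For $\alpha\in\cP(1/R)$ and $z\in\R^\cD$ let
\[
G_\alpha:=\sum_{Q'\subseteq\alpha}g_{Q'},\qquad\cN(z):=\{\alpha:S_\alpha(z)>B_Q(z)\}.
\]
By the definition of $B_Q$, the set $\cN(z)^M$ contains no transverse tuple.
Fix a real Schwartz function $\psi$ with compact spectrum and $\int\psi^2=1$.
Put $\psi_z(x):=\psi((x-z)/K)$ and
\[
e_Q:=K^{-n}\int\psi_z^2\sum_{\alpha\in\cN(z)}G_\alpha\dif z,
\qquad
g_Q:=K^{-n}\int\psi_z^2\sum_{\alpha\notin\cN(z)}G_\alpha\dif z.
\]
These functions add up to $\sum g_{Q'}$.
In both, each $G_\alpha$ is multiplied by a bounded function with spectrum in a ball of radius $O(1/K)$ about $0$.
By \eqref{eq:nested}, after rescaling $\alpha$ to the unit cube, any such product has spectrum in $(1+O(R^k/K))[-1,1]^\cD$.
As $L>k$, these products, and likewise $\psi_zG_\alpha$, have spectrum in $\cU(\alpha)\subseteq\cU(Q)$.

H\"older's inequality in $z$ and \eqref{eq:narrow} give
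\[
\|e_Q\|_p^p\lesssim K^{-n}\int\Bigl\|\sum_{\alpha\in\cN(z)}\psi_zG_\alpha\Bigr\|_p^p\dif z
\le R^{\eta'+o(1)}\sum_\alpha\|G_\alpha\|_p^p.
\]
Since $\|G_\alpha\|_p^p\le D(R/K)\sum_{Q'\subseteq\alpha}\|g_{Q'}\|_p^p$, this proves \eqref{eq:error}.

It remains to check \eqref{eq:B2}.
By \eqref{eq:envelope} and $\|A_{Q'}\|\lesssim1/K$, each function $\Psi$ among $F_{Q'}^2$, $S_\alpha$, and $B_Q$ satisfies
\begin{equation}\label{eq:slow}
\Psi(x)\lesssim_L\langle(x-x')/K\rangle^E\,\Psi(x').
\end{equation}
Let $\chi$ be a Schwartz function on $\R^d$ with compact spectrum and $|\chi|\ge1$ on $[-1,1]^d$.
For fixed $x$, the function $v\mapsto\chi(v/K)g_{Q'}(x+v)$ on $\R^d$ has spectrum within $O(1/K)$ of $c_{Q'}$.
These spectra have bounded overlap.
By Plancherel's theorem, \eqref{eq:envelope}, and \eqref{eq:slow},
\[
K^{-d}\int_{[-K,K]^d}\Bigl|\sum_{\alpha\notin\cN(z)}G_\alpha(x+v)\Bigr|^2\dif v
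\lesssim_L\sum_{\alpha\notin\cN(z)}S_\alpha(x)
\lesssim_LR^d\Bigl\langle\frac{x-z}K\Bigr\rangle^{2E}B_Q(x).
\]
In the last step we moved from $x$ to $z$, used $S_\alpha(z)\le B_Q(z)$, and moved back.
Apply Jensen's inequality in the definition of $g_Q$, and note that $\psi_z(x+v)^2\lesssim_L\langle(x-z)/K\rangle^{-2E-n-1}$ for $|v|\le K$.
We obtain
\[
K^{-d}\int_{[-K,K]^d}|g_Q(x+v)|^2\dif v\lesssim_LR^dB_Q(x).
\]
Finally, replace $x$ by $x+y$ and integrate against $\langle y\rangle^{-E_j}$.
By \eqref{eq:slow} and $E_j-E=n+1$, the left-hand side of \eqref{eq:B2} is $\lesssim_LR^dB_Q(x)$.
This gives \eqref{eq:B2} for large $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step} assuming Theorem~\ref{thm:broad}]
We may suppose that $\eta>\eta'$.
Start with $g_\theta:=f_\theta$ for $\theta\in\cP_L$, and apply Lemma~\ref{lem:prune} to all cubes of $\cP_{L-1},\dotsc,\cP_0$ in turn.
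Then
\[
\sum_{\theta\in\cP_L}f_\theta=g_{Q_0}+\sum_{j=0}^{L-1}\sum_{Q\in\cP_j}e_Q.
\]
Let $\Sigma_j:=\sum_{Q\in\cP_j}\|g_Q\|_p^p$.
From $g_Q=\sum g_{Q'}-e_Q$ and \eqref{eq:error} we get $\Sigma_j\le K^{\eta+o(1)}\Sigma_{j+1}$.
Hence
\[
\Bigl\|\sum_{Q\in\cP_j}e_Q\Bigr\|_p^p\le D(K^{-j})R^{\eta'-\eta}K^{\eta+o(1)}\Sigma_{j+1}\le R^{\eta'-\eta}K^{L\eta+o(1)}\Sigma_L.
\]
The envelopes form a broad family, since \eqref{eq:envelope} implies \eqref{eq:B1} for large $R$.
By Theorem~\ref{thm:broad} and \eqref{eq:envelope}, we have $\|g_{Q_0}\|_p^p\lesssim_LK^{L\Gamma+\omega(L)}\Sigma_L$.
All these estimates are uniform in the $f_\theta$, so they bound $D(K^{-L})=K^{L\eta+o(1)}$.
Letting $R\to\infty$, we find
\[
L\eta\le\max\Bigl(L\eta-\frac{\eta-\eta'}L,\ L\Gamma+\omega(L)\Bigr).
\]
Thus $\eta\le\Gamma+\omega(L)/L$.
Now let $L\to\infty$.
\end{proof}

\section{Entropy across scales}\label{sec:entropy}
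In this section we prove Theorem~\ref{thm:broad}.
Fix a broad family $(F_Q)$.
No implicit constant depends on this family, on $R$, or on $L$.

\subsection{Notation}
All random variables take finitely many values.
Logarithms and Shannon entropies $H$ are taken to base $K$.
Thus $\log R=1/L$, and the logarithm of a constant is $O(1/L)$.
We use the chain rule, the fact that conditioning does not increase entropy, and Gibbs' inequality
\begin{equation}\label{eq:Gibbs}
H(U)+\E\log G(U)\le\log\sum_uG(u)\qquad(G\ge0).
\end{equation}
We say that $U$ \emph{nearly determines} $V$ if each value of $U$ leaves $O(1)$ possible values of $V$.
In that case $H(V\mid U)=O(1/L)$.

\subsection{A random chain of cubes}
Let $\Lambda\subset\Z^\cD$ be a nonempty finite set on which $F_{Q_0}>0$.
By \eqref{eq:B1}, we have $\|F_{Q_0}\|_p^p\le R^p\sum_{\Z^\cD}F_{Q_0}^p$, so it suffices to estimate $\sum_\Lambda F_{Q_0}^p$ uniformly in $\Lambda$.

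Choose $x\in\Lambda$ with probability proportional to $F_{Q_0}(x)^p$.
We then choose cubes $Q_0\supset Q_1\supset\dotsb\supset Q_L$ with $Q_j\in\cP_j$ and $F_{Q_j}(x)>0$.
Suppose that $Q_j$ has been chosen.
By \eqref{eq:B1} and \eqref{eq:B2} we have $B_{Q_j}(x)>0$.
Proceed as follows.
\begin{enumerate}
\item Take a transverse tuple $(\alpha_1,\dotsc,\alpha_M)$ in $Q_j$ that attains the maximum $B_{Q_j}(x)$ in \eqref{eq:SB} and depends only on $(x,Q_j)$.
\item For each $i$, independently, choose a child $Q^i\subseteq\alpha_i$ with probability $F_{Q^i}(x)^2/S_{\alpha_i}(x)$.
\item Choose $\iota_j\in\{1,\dotsc,M\}$ uniformly and independently of all earlier choices, and set $Q_{j+1}:=Q^{\iota_j}$.
\end{enumerate}
Let $T_j=(\tau_1,\dotsc,\tau_M)$, where $\tau_i:=K^j(c_{Q^i}-c_{Q_j})$ is the position of $Q^i$ within $Q_j$.
It takes at most $K^{Md}$ values, so
\begin{equation}\label{eq:T}
|P(T_j)|\ge R^{-C_0},\qquad H(T_j,\iota_j)=O(1).
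\end{equation}

For $0\le j\le L$ and $r\in\Z^k$, define
\[
W(j,r):=\Bigl(Q_j,\ \bigl(\lfloor K^{-r_{|\ba|}}\partial^\ba x(c_{Q_j})/\ba!\rfloor\bigr)_{\ba\in\cD}\Bigr),
\qquad
Z(j,r):=dj-H(W(j,r)).
\]
So $W(j,r)$ records $Q_j$ and the Taylor coefficients of $x$ at its corner, those of order $i$ to precision $K^{r_i}$.
We call $r$ \emph{$j$-admissible} if $r_{i+1}\le r_i+j$ for $1\le i<k$.

\begin{lemma}\label{lem:basic}
\textup{(a)} If $r'\le r$ coordinatewise, then $W(j,r)$ is a function of $W(j,r')$, and
\[
0\le Z(j,r)-Z(j,r')=H(W(j,r')\mid W(j,r))\le\sum_{\ba\in\cD}(r_{|\ba|}-r'_{|\ba|}).
\]
\textup{(b)} If $r$ is $j$-admissible and $j\le j'\le L$, then $W(j',r)$ and $(Q_{j'},W(j,r))$ nearly determine each other, and
\[
Z(j',r)-Z(j,r)=d(j'-j)-H(Q_{j'}\mid W(j,r))+O(1/L).
\]
The conditional entropy here lies between $0$ and $d(j'-j)$.
\end{lemma}

\begin{proof}
Part (a) follows by counting cells of nested grids.
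For (b), fix $Q_{j'}$, and hence $Q_j$.
Suppose that two values of $x$ give the same value of one of the two random variables.
Their difference $y$ then satisfies $|\partial^\ba y|\lesssim K^{r_{|\ba|}}$ for all $\ba\in\cD$ at one of the corners $c_{Q_j}$, $c_{Q_{j'}}$.
At the other corner, Taylor's formula and admissibility give
\[
|\partial^\ba y|\lesssim\sum_{i\ge|\ba|}K^{r_i-j(i-|\ba|)}\lesssim K^{r_{|\ba|}}.
\]
This proves the first claim, and the formula follows by the chain rule.
\end{proof}

\subsection{Orthogonality}
Let
\[
W_j:=W(j,(j,2j,\dotsc,kj)),\qquad W_j^+:=W(j,(j+1,2j,\dotsc,kj)).
\]
Then $W_j=(Q_j,\lfloor A_{Q_j}x\rfloor)$, which we regard as the wave packet of $Q_j$ through $x$.
A value of $W_j$ specifies a cell of volume $K^{\cK j}$ in $\R^\cD$.
A cell of $W_j^+$ consists of $K^d$ such cells.
Put
\[
a_j:=\E\log F_{Q_j}(x),\qquad
z_j:=H(W_j\mid W_j^+)+d-H(Q_{j+1}\mid x,Q_j),\qquad
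\zeta(j):=\sum_{0\le i<j}z_i.
\]
Note that $0\le z_j\le2d$.
We will see that a large $z_j$ limits the amplitudes, while a small $z_j$ forces the entropy of the wave packets to grow.

\begin{lemma}\label{lem:L2}
For $0\le j<L$ we have $2(a_j-a_{j+1})\le2d-z_j+O(1/L)$.
\end{lemma}

\begin{proof}
In the coordinates $A_{Q_j}x$, each of the $K^d$ cells $\Omega$ that make up the cell of $W_j^+$ meets the slice $A_{Q_j}x+[-K,K]^d$ in a unit $d$-cube.
By \eqref{eq:B1} and \eqref{eq:B2},
\[
\sum_\Omega\sup_\Omega F_{Q_j}^2\le R^{d+3}K^dB_{Q_j}(x).
\]
Applying \eqref{eq:Gibbs} conditionally on $W_j^+$, we get
\[
2a_j+H(W_j\mid W_j^+)\le d+\E\log B_{Q_j}(x)+O(1/L).
\]
On the other hand, the choice of $Q_{j+1}$ gives
\[
H(Q_{j+1}\mid x,Q_j)\ge H(Q_{j+1}\mid x,Q_j,\iota_j)=\E\log\frac{S_{\alpha_{\iota_j}}(x)}{F_{Q_{j+1}}(x)^2}\ge\E\log B_{Q_j}(x)-2a_{j+1}.
\]
Combine the two inequalities.
\end{proof}

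\subsection{Ball inflation}
We first put Theorem~\ref{thm:P} in terms of entropy.

\begin{lemma}\label{lem:entBL}
Let $1\le l<m\le k$, and let $\bt\in[0,1]^{Md}$ satisfy $|P(\bt)|\ge R^{-C_0}$.
Every random vector $Y\in\Z^{\cD_m}$ satisfies
\[
\frac1M\sum_{i=1}^MH(Y\mid\lfloor\pi_{t_i}Y\rfloor)\le\Bigl(1-\frac{n_l}{n_m}\Bigr)H(Y)+O(1/L).
\]
\end{lemma}

\begin{proof}
Let $\mu_i$ be the law of $\lfloor\pi_{t_i}Y\rfloor$, and put $G(v):=\prod_i\mu_i(\lfloor\pi_{t_i}v\rfloor)^\kappa$ for $v\in\Z^{\cD_m}$.
Apply \eqref{eq:BL} to $f_i(z):=\sum_{|w-z|\le C}\mu_i(w)$, where $C$ is a large constant.
The integrand is at least $G(v)$ on the unit cube at $v$, and $\int f_i\lesssim1$.
Hence $\sum_vG(v)\lesssim R^{C_0}$, and \eqref{eq:Gibbs} yields
\[
H(Y)\le\kappa\sum_iH(\lfloor\pi_{t_i}Y\rfloor)+O(1/L).
\]
Now use $H(Y\mid\lfloor\pi_{t_i}Y\rfloor)=H(Y)-H(\lfloor\pi_{t_i}Y\rfloor)$.
\end{proof}

To induct on the degree, we freeze the precision of the coefficients of order greater than some $m\in\{1,\dotsc,k\}$.
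Call $\rho=(\rho_{m+1},\dotsc,\rho_k)\in\Z^{k-m}$ an \emph{$s$-tail} if $(s,2s,\dotsc,ms,\rho)$ is $s$-admissible.
Then $\rho_i\le is$, and $\rho$ is also an $s'$-tail for every $s'\ge s$.
For $m=k$ the tail is empty.

Fix $m$ and an $s$-tail $\rho$.
For $0\le l\le m$ and integers $b,u\ge0$ with $s+b\le L$, let
\[
r^l_s(b,u):=\bigl((is+ib)_{1\le i\le l},\ (is+u)_{l<i\le m},\ \rho\bigr).
\]
This vector is $(s+b)$-admissible if $l=0$ or $u\le(l+1)b$.
Also,
\begin{equation}\label{eq:shift}
r^l_s(b,(l+1)b)=r^{l+1}_s(b,(l+1)b)\qquad(l<m).
\end{equation}
Define
\begin{align*}
\phi(s)&:=Z(s,(s,2s,\dotsc,ms,\rho)),\\
h(s,u)&:=Z(s,r^0_s(0,u))-\phi(s),\\
y_l(s,b)&:=Z(s+b,r^l_s(b,lb))-\phi(s)\qquad(1\le l\le m).
\end{align*}
By Lemma~\ref{lem:basic}, the functions $\phi$, $h(s,\cdot)$, and $y_l(s,\cdot)$ have increments $O(1)$, the last two vanish at $0$, and
\begin{equation}\label{eq:ends}
h(s,b)\le y_1(s,b)+O(1),\qquad y_m(s,b)=\phi(s+b)-\phi(s).
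\end{equation}

\begin{lemma}[Ball inflation]\label{lem:inflation}
For $1\le l<m$ and $1\le b\le L-s$,
\begin{equation}\label{eq:inflation}
y_{l+1}(s,b)-y_l(s,b)\le\Bigl(1-\frac{n_l}{n_m}\Bigr)\bigl(h(s,(l+1)b)-h(s,lb)\bigr)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Write $T=(\tau_1,\dotsc,\tau_M)$ and $\iota$ for $T_s$ and $\iota_s$.
For $lb\le u\le(l+1)b$ let
\[
U_u:=W(s+b,r^l_s(b,u)),\qquad V_u:=W(s,r^0_s(0,u)).
\]
By \eqref{eq:shift}, the left-hand side of \eqref{eq:inflation} is $H(U_{lb}\mid U_{(l+1)b})$.
By \eqref{eq:T} and the chain rule, this is at most
\begin{equation}\label{eq:chain}
O(1)+\sum_{lb\le u<(l+1)b}H(U_u\mid U_{u+1},T,\iota).
\end{equation}

Fix $u$ and put $\tilde x:=A_{Q_s}x$.
Let $Y\in\{0,\dotsc,K-1\}^{\cD_m}$ be the vector of base $K$ digits
\[
Y_\ba:=\lfloor K^{-u}\tilde x_\ba\rfloor-K\lfloor K^{-u-1}\tilde x_\ba\rfloor,\qquad\ba\in\cD_m.
\]
Then $V_u$ and $(V_{u+1},Y)$ determine each other.
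Since $\rho_i\le is$, the variable $V_{u+1}$ gives the coefficients of $\tilde x$ of degree greater than $m$ to within $1$.
So there is a polynomial $x^*$, depending only on $V_{u+1}$, such that
\begin{equation}\label{eq:digit}
|\tilde x-x^*-K^uY|\le K^u.
\end{equation}
We make three observations.
\begin{enumerate}
\item[(i)] $U_{u+1}$ nearly determines $V_{u+1}$.
This follows from Lemma~\ref{lem:basic}, because $r^l_s(b,u+1)\le r^0_s(0,u+1)$ and the latter vector is $s$-admissible.

\item[(ii)] $(U_{u+1},Y)$ nearly determines $U_u$.
Indeed, by (i) it nearly determines $(Q_{s+b},V_u)$, and hence $W(s+b,r^0_s(0,u))$ by Lemma~\ref{lem:basic}(b).
This last variable contains the entries of $U_u$ of order greater than $l$.
The other entries are part of $U_{u+1}$.

\item[(iii)] $U_{u+1}$ nearly determines $\lfloor\pi_{\tau_\iota}Y\rfloor$.
Indeed, it gives $\tau':=K^s(c_{Q_{s+b}}-c_{Q_s})$, and it gives the Taylor coefficients of $\tilde x$ at $\tau'$ of orders $1,\dotsc,l$ to within $K^{lb}\le K^u$.
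By \eqref{eq:digit}, the pair $(U_{u+1},V_{u+1})$ therefore gives $\pi_{\tau'}Y$ to within $O(1)$.
Since $|\tau'-\tau_\iota|\le1/K$ and $|Y|\le K$, we have $\pi_{\tau_\iota}Y=\pi_{\tau'}Y+O(1)$.
Now use (i).
\end{enumerate}
The index $\iota$ is uniform and independent of $(Y,V_{u+1},T)$.
Using (i)--(iii), and then Lemma~\ref{lem:entBL} conditionally on $(V_{u+1},T)$, we get
\begin{align*}
H(U_u\mid U_{u+1},T,\iota)
&\le H(Y\mid V_{u+1},T,\iota,\lfloor\pi_{\tau_\iota}Y\rfloor)+O(1/L)\\
&=\frac1M\sum_{i=1}^MH(Y\mid V_{u+1},T,\lfloor\pi_{\tau_i}Y\rfloor)+O(1/L)\\
&\le\Bigl(1-\frac{n_l}{n_m}\Bigr)H(Y\mid V_{u+1})+O(1/L).
\end{align*}
Finally, $H(Y\mid V_{u+1})=h(s,u+1)-h(s,u)$, and the sum in \eqref{eq:chain} has $b\le L$ terms.
\end{proof}

\subsection{Induction on the degree}

\begin{proposition}\label{prop:degree}
For each $1\le m\le k$ there is a function $\omega_m(N)=o(N)$, depending only on $\bk$ and $k$, with the following property.
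If $0\le j<j'\le L$ and $\rho\in\Z^{k-m}$ is a $j$-tail, then
\[
\phi(j')-\phi(j)\le\frac{\cK_m}d\bigl(\zeta(j')-\zeta(j)\bigr)+\omega_m(j'-j).
\]
\end{proposition}

\begin{proof}
\emph{The case $m=1$.}
Let $j\le s<j'$ and $V:=W(s,(s+1,\rho))$.
Then $V$ is a function of $(x,Q_s)$, and $V$ determines $W_s^+$ because $\rho_i\le is$.
Also, $W(s,(s,\rho))$ and $(V,W_s)$ determine each other.
By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:base}
\begin{split}
Z(s+1,(s+1,\rho))-Z(s,(s,\rho))&=H(W_s\mid V)+d-H(Q_{s+1}\mid V)+O(1/L)\\
&\le z_s+O(1/L).
\end{split}
\end{equation}
Summing in $s$ proves the claim with $\omega_1=O(1)$.

\emph{Using the lower degrees.}
Let $m\ge2$ and assume the proposition in all degrees $l<m$.
Let $s\ge j$ and $b\ge1$ with $s+mb\le j'$, and put $u:=l(l+1)b$.
By \eqref{eq:shift},
\[
y_l(s,(l+1)b)-y_{l+1}(s,lb)=Z\bigl(s+(l+1)b,\,r^l_s((l+1)b,u)\bigr)-Z\bigl(s+lb,\,r^l_s(lb,u)\bigr).
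\]
The two vectors on the right have the same entries of order greater than $l$.
These entries form an $(s+lb)$-tail in degree $l$, since $r^l_s(lb,u)$ is $(s+lb)$-admissible.
The inductive hypothesis gives
\begin{equation}\label{eq:lower}
y_l(s,(l+1)b)-y_{l+1}(s,lb)\le\frac{\cK_l}d\bigl(\zeta(s+(l+1)b)-\zeta(s+lb)\bigr)+\omega_l(b).
\end{equation}

\emph{Averaging.}
Since $\phi$ has bounded increments, we may assume that $N:=j'-j$ is large.
In the rest of this proof, $o(1)$ refers to $N\to\infty$ and is uniform in all data other than $\bk$ and $k$.
Let $b_0:=\lfloor\sqrt N\rfloor$.
For a function $g(s,b)$, let $\Av g$ be the expectation of $g(s,b)/b$, where $s$ is uniform in $\{j,\dotsc,j'-mb_0\}$ and, independently, $b\in\{1,\dotsc,b_0\}$ has probability proportional to $1/b$.
This average has three properties.
\begin{enumerate}
\item[(A1)] An error of size $o(b)$, in particular one of size $O(1)$, has average $o(1)$.
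This is because $\sum1/b$ diverges.

\item[(A2)] If $f$ has increments $O(1)$, then $\Av(f(s+b)-f(s))=(f(j')-f(j))/N+o(1)$.
Indeed, the sum of $f(s+b)-f(s)$ over $s$ telescopes to $b\,(f(j')-f(j)+O(b_0))$.

\item[(A3)] If $g(s,0)=0$ and $g(s,\cdot)$ has increments $O(1)$, then $\Av g(s,cb)=c\Av g(s,b)+o(1)$ for $c\in\{1,\dotsc,m\}$.
Indeed, we have $g(s,b')/b'^2=g(s,cb)/(cb)^2+O(b^{-2})$ for $c(b-1)<b'\le cb$, so
\[
\sum_{b\le b_0}\frac{g(s,cb)}{b^2}=c\sum_{b'\le cb_0}\frac{g(s,b')}{b'^2}+O(1)=c\sum_{b\le b_0}\frac{g(s,b)}{b^2}+O(1).
\]
\end{enumerate}
Put $\bar y_l:=\Av y_l$ and $\bar z:=(\zeta(j')-\zeta(j))/N$.
Average \eqref{eq:inflation} and \eqref{eq:lower}, applying (A3) to $h$, to $y_l$, and to $\zeta(s+b)-\zeta(s)$.
Since $\Av h\le\bar y_1+o(1)$ by \eqref{eq:ends}, we obtain for $1\le l<m$
\begin{equation}\label{eq:two}
\bar y_{l+1}-\bar y_l\le\Bigl(1-\frac{n_l}{n_m}\Bigr)\bar y_1+o(1),
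\qquad
\frac{\bar y_l}l-\frac{\bar y_{l+1}}{l+1}\le\frac{\cK_l}{l(l+1)}\,\frac{\bar z}d+o(1).
\end{equation}

\emph{Telescoping.}
Counting the contribution of each $\ba\in\cD_m$ shows that
\[
\sum_{l=0}^{m-1}(n_m-n_l)=\cK_m,
\qquad
\sum_{l=1}^{m-1}\frac{\cK_l}{l(l+1)}=\sum_{\ba\in\cD_m}\Bigl(1-\frac{|\ba|}m\Bigr)=n_m-\frac{\cK_m}m.
\]
Summing the first inequality of \eqref{eq:two} gives $\bar y_m\le(\cK_m/n_m)\bar y_1+o(1)$.
Combining this with the sum of the second, we find
\[
\Bigl(n_m-\frac{\cK_m}m\Bigr)\frac{\bar y_m}{\cK_m}
\le\bar y_1-\frac{\bar y_m}m+o(1)
\le\Bigl(n_m-\frac{\cK_m}m\Bigr)\frac{\bar z}d+o(1).
\]
The common factor is at least $d(1-1/m)>0$.
Hence $\bar y_m\le\cK_m\bar z/d+o(1)$.
By \eqref{eq:ends} and (A2), $\bar y_m=(\phi(j')-\phi(j))/N+o(1)$, and the proposition follows.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:broad}}
Here $o(1)$ refers to $L\to\infty$.
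Take $m=k$, so that $\phi(j)=dj-H(W_j)$, and put $z:=\zeta(L)/L\in[0,2d]$.
Apply \eqref{eq:base} with $\rho=(2s,\dotsc,ks)$, and then Lemma~\ref{lem:basic}(a) to the entries of order at least $2$.
This gives $\phi(s+1)-\phi(s)\le z_s+\cK-d+O(1/L)$.
Together with Proposition~\ref{prop:degree}, we get
\begin{equation}\label{eq:phi}
\frac{\phi(L)-\phi(0)}L\le\min\Bigl(\frac{\cK z}d,\ z+\cK-d\Bigr)+o(1).
\end{equation}
By the choice of $x$,
\[
\log\sum_\Lambda F_{Q_0}^p=pa_0+H(W_0).
\]
The cells of $W_L$ have volume $K^{\cK L}$, so \eqref{eq:B1} and \eqref{eq:Gibbs} give
\[
\log\sum_{\theta\in\cP_L}\|F_\theta\|_p^p\ge pa_L+H(W_L)+\cK L-O(1).
\]
Subtract, and use Lemma~\ref{lem:L2} and \eqref{eq:phi}.
The result is
\[
\frac1L\log\frac{\sum_\Lambda F_{Q_0}^p}{\sum_\theta\|F_\theta\|_p^p}
\le\frac p2(2d-z)-d-\cK+\min\Bigl(\frac{\cK z}d,\ z+\cK-d\Bigr)+o(1).
\]
For $0\le z\le d$, the main term is affine in $z$, with values $d(p-1)-\cK$ at $z=0$ and $d(p/2-1)$ at $z=d$.
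For $z\ge d$, it equals $(p/2-1)(2d-z)\le d(p/2-1)$.
In both cases it is at most $\Gamma$, which proves Theorem~\ref{thm:broad}.\qed

\section{Transversality}\label{sec:transverse}
It remains to prove Theorem~\ref{thm:P}.
If $k=1$, take $P=1$.
Otherwise fix $1\le l<m\le k$.
The following two facts hold for arbitrary surjective linear maps $\R^{n_m}\to\R^{n_l}$ in place of the $\pi_{t_i}$.

\begin{theorem}\label{thm:BL}
\textup{(a) (Lieb \cite{Lie90})}
With the supremum taken over positive definite matrices $G_i$,
\[
\BL_{l,m}(\bt)^2=\sup_{G_1,\dotsc,G_M}\frac{\prod_i(\det G_i)^\kappa}{\det\bigl(\kappa\sum_i\pi_{t_i}^*G_i\pi_{t_i}\bigr)}.
\]
\textup{(b) (Bennett, Carbery, Christ, and Tao \cite{BCCT08})}
The constant $\BL_{l,m}(\bt)$ is finite if and only if $\dim V\le\kappa\sum_i\dim\pi_{t_i}V$ for every subspace $V\subseteq\R^{\cD_m}$.
\end{theorem}

\subsection{An inequality for level sets}
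Give $\Pi:=\prod_i\{0,\dotsc,k_i\}$ the coordinatewise order, and let $\Pi_j:=\{\ba\in\Pi:|\ba|=j\}$.
A \emph{down-set} is a subset that contains everything below each of its elements.
The next lemma is the classical normalized matching property of a product of chains \cite{HK73,Har74}; compare also \cite{Efr65}.
We include a proof by monotone coupling, in the manner of \cite{Hol74}.

\begin{lemma}\label{lem:levels}
If $A\subseteq\Pi$ is a down-set, then $|A\cap\Pi_j|/|\Pi_j|$ is nonincreasing for $0\le j\le k_1+\dotsb+k_d$.
\end{lemma}

\begin{proof}
The case $d=1$ is trivial.
For $d\ge2$, define a random map of $\Pi$ as follows.
Choose two distinct coordinates $i,i'$ and a number $u\in[0,1)$ uniformly.
Given $\ba$, put $s:=a_i+a_{i'}$, replace $a_i$ by
\[
\bigl\lfloor(1-u)\max(0,s-k_{i'})+u\,(\min(s,k_i)+1)\bigr\rfloor,
\]
and change $a_{i'}$ so that the sum remains $s$.
This resamples the pair uniformly given its sum.
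When $s$ increases by $1$, the displayed number increases by $0$ or $1$.
Both new coordinates are thus nondecreasing in $s$, and the map preserves the order.

Iterate independent copies of this map.
On each $\Pi_j$ we get a Markov chain that is symmetric, aperiodic, and irreducible (move one unit at a time towards the target).
It therefore converges to the uniform distribution.
Apply the same maps to two comparable points of $\Pi_j$ and $\Pi_{j+1}$.
At each step, if the upper point is in $A$, then so is the lower one.
Passing to the limit proves the lemma.
\end{proof}

\subsection{Generic rank}
We work with complex subspaces $V\subseteq\CC^{\cD_m}$.
For any linear map $\pi$, the function $V\mapsto\dim\pi V$ is \emph{submodular}:
\[
\dim\pi(V+V')+\dim\pi(V\cap V')\le\dim\pi V+\dim\pi V'.
\]
Suppose that $\mu$ is submodular and takes finitely many values.
If $V$ and $V'$ both maximize $\dim V-\mu(V)$, then so does $V+V'$.
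Hence there is a \emph{largest maximizer}, and it is fixed by every inclusion-preserving symmetry of $\dim$ and $\mu$.
We use this observation twice.

Let $\mathfrak r(V):=\max_{t\in\CC^d}\dim\pi_tV$.
The maximum is attained on a nonempty Zariski open set, so $\mathfrak r$ is submodular too.

\begin{lemma}\label{lem:rank}
Every subspace $V\subseteq\CC^{\cD_m}$ satisfies $\dim V\le(n_m/n_l)\,\mathfrak r(V)$.
\end{lemma}

\begin{proof}
It suffices to treat the largest maximizer $V$ of $\dim V-(n_m/n_l)\mathfrak r(V)$.
Translations and invertible diagonal dilations of $\CC^d$ act on $\CC^{\cD_m}$, viewed as a space of polynomials modulo constants.
They permute the kernels of the maps $\pi_t$, so they preserve $\mathfrak r$ and fix $V$.
By dilation invariance, $V$ is spanned by the monomials $t^\ba$ with $\ba$ in some set $A\subseteq\cD_m$.
By translation invariance, $V$ is closed under differentiation, so $A\cup\{0\}$ is a down-set.
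Lemma~\ref{lem:levels} shows that the density of $A$ in $\cD_l$ is at least its density in $\cD_m$.
Therefore
\[
\mathfrak r(V)\ge\dim\pi_0V=|A\cap\cD_l|\ge\frac{n_l}{n_m}|A|=\frac{n_l}{n_m}\dim V.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:generic}
If the coordinates of $\bt\in\R^{Md}$ are algebraically independent over $\mathbb Q$, then $\BL_{l,m}(\bt)<\infty$.
\end{lemma}

\begin{proof}
Let $V$ be the largest complex maximizer of $\dim V-\kappa\sum_i\dim\pi_{t_i}V$.
Every permutation of $t_1,\dotsc,t_M$ extends to a field automorphism of $\CC$.
Let it act coordinatewise on $\CC^{\cD_m}$.
Since the entries of $\pi_t$ are polynomials in $t$ with integer coefficients, this action preserves the function being maximized, and so it fixes $V$.
It follows that $\dim\pi_{t_i}V$ does not depend on $i$.

The entries of a basis of $V$ generate a field $\mathbb F$ of transcendence degree at most $n^2$ over $\mathbb Q$.
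For some $i$, the coordinates of $t_i$ are algebraically independent over $\mathbb F$.
Otherwise $\mathbb F(\bt)$ would have transcendence degree at most $n^2+M(d-1)<Md$.
For this $i$, no nonzero polynomial over $\mathbb F$ vanishes at $t_i$.
Applying this to the minors of $\pi_t|_V$ gives $\dim\pi_{t_i}V=\mathfrak r(V)$.

The maximum is therefore $\dim V-\kappa M\mathfrak r(V)$, which is at most $0$ by Lemma~\ref{lem:rank}.
Complexifying real subspaces, we obtain the condition in Theorem~\ref{thm:BL}(b).
\end{proof}

\subsection{A polynomial bound}
We use two standard facts about semialgebraic sets \cite[Chapter 2]{BCR98}.
They are closed under first order definitions (the Tarski--Seidenberg theorem), and one with empty interior lies in the zero set of a nonzero polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:P}]
Let $\beta(\bt):=\min(1,1/\BL_{l,m}(\bt))$.
Since $\kappa$ is rational, Theorem~\ref{thm:BL}(a) shows that $\beta$ is a semialgebraic function on $\R^{Md}$.
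By Lemma~\ref{lem:generic}, it is positive on a dense set.
Hence some nonzero polynomial $P'$ vanishes wherever $\beta$ does.
The graph of $\beta$ also has empty interior, so there is a polynomial identity
\[
\sum_{i\ge i_0}P_i(\bt)\beta(\bt)^i=0\qquad\text{with }P_{i_0}\not\equiv0.
\]
At points of $[0,1]^{Md}$ where $\beta>0$, division by $\beta^{i_0}$ gives $|P_{i_0}|\lesssim\beta$.
Thus a small nonzero multiple $P_{l,m}$ of $P'P_{i_0}$ satisfies $|P_{l,m}|\le\beta\le1$ on all of $[0,1]^{Md}$.
Take $P:=\prod_{l<m}P_{l,m}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
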